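\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\T}{\mathcal T}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\REnd}{\operatorname{REnd}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof.} \ }
\newcommand{\s}{\hfill$\blacksquare$\vskip5pt}

\begin{document}
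\title{The stable categories of CM-finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which triangulated categories are stable categories of
Gorenstein-projective modules over CM-finite algebras. Over an algebraically
closed field of characteristic zero, an algebraic triangulated category with
finitely many indecomposable objects occurs if and only if the radical of its
Auslander algebra is spanned by commutators. For the orbit categories of Dynkin
quivers we list the exceptions; there are finitely many for each diagram. In
particular, the stable category of a simple hypersurface singularity occurs if
and only if the dimension is even or the singularity is a node.
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{} Let $\A$ be a finite-dimensional algebra over an algebraically
closed field $k$, and $\GP(\A)$ the category of finitely generated
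Gorenstein-projective $\A$-modules. Its stable category $\underline{\GP(\A)}$ is
a thick subcategory of the singularity category ([Buch]), and the quotient is
the Gorenstein defect category. One calls $\A$ {\it CM-finite} if $\GP(\A)$ has
only finitely many indecomposable objects up to isomorphism. For such algebras
F. Kong and P. Zhang [KZ] identified the quotient: it is the singularity
category of the relative Auslander algebra ${\bf Aus}(\A)$, and ${\bf Aus}(\A)$
is CM-free. This paper is about the subcategory. Which triangulated categories
are of the form $\underline{\GP(\A)}$ with $\A$ CM-finite? This is the stable
version of X.-W. Chen's question [C, Problem D] on the algebras which occur as
${\bf Aus}(\A)$.

\subsection{} For self-injective algebras the answer is given by the work of
C. Riedtmann [Rie] and H. Asashiba [As]. In general the candidates are the
finite triangulated categories, studied by J. Xiao and B. Zhu [XZ], C. Amiot
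[Am], N. Hanihara [Ha] and F. Muro [Mu]. Each has a Frobenius model, but the
model need not have finite-dimensional Hom-spaces. H. Enomoto [En] classified
exact categories of finite type, and CM-finite Gorenstein algebras, in terms of
their Auslander algebras; this does not decide whether a given stable category
has a finite-dimensional model. Sometimes it has none. M. Kalck, C. Klapproth
and N. Pavic [KKP] found obstructions coming from loops and $2$-cycles, and
used them to exclude the odd-dimensional simple singularities other than the
node from the singularity categories of finite-dimensional Gorenstein algebras.

\subsection{} Let $\T$ be a finite triangulated category and $\Pi$ its Auslander
algebra. We prove that, in characteristic zero, $\T$ is the stable category of a
CM-finite algebra if and only if
$$\rad\Pi\subseteq[\Pi,\Pi].$$
The same holds in any characteristic if $\Pi$ is positively graded. See Theorem
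\ref{main}. The necessity follows from the trace argument of H. Lenzing [Le], in
the form given by K. Igusa, S. Liu and C. Paquette [ILP]. The new part is that
there is no other obstruction.

\subsection{} The criterion can be evaluated completely for the orbit categories
$D^b(k\Delta)/F$ with $\Delta$ Dynkin (Theorem \ref{list}). The result is
irregular. For example, in characteristic zero $D^b(kE_8)/\tau^r$, $r\ge1$, is
the stable category of a CM-finite algebra exactly when
$$r\notin\{2,3,4,5,8,9,14\}.$$
The case $r=1$ is the Kleinian singularity $E_8$. All Kleinian singularities
occur (Corollary \ref{simple}); as far as we know this is new in types $D$ and
$E$.

\subsection{} The proof starts from an infinite-dimensional algebra $\G$, a
completed orbit version of the regular Nakajima category of B. Keller and S.
Scherotzke [KS]. We want to make $\G$ finite-dimensional while keeping the
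Auslander--Reiten sequences exact on both sides. The obstruction is the boundary
of an explicit class in $K_1$, and it vanishes when $\rad\Pi\subseteq[\Pi,\Pi]$.
This gives a finite-dimensional dg algebra. One-point extensions then turn it
into an ordinary algebra, and remove the unwanted Gorenstein-projective modules.

\subsection{} Section 2 collects preliminaries. Section 3 states the main
theorem and introduces $\G$. Section 4 constructs the finite-dimensional dg
algebra, and Section 5 finishes the proof. Section 6 treats the orbit
categories. Section 7 gives consequences, and says what remains open.

\section{\bf Preliminaries and notations}

\subsection{Dg algebras} Modules are left modules unless stated otherwise. For a
dg algebra $B$ we write $D(B)$ for the derived category, $\per B$ for the
perfect objects, and $D_{fd}(B)$ for the objects with finite-dimensional total
cohomology. We call $B$ {\it connective} if $H^{>0}B=0$, and {\it proper} if
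$B\in D_{fd}(B)$. For proper $B$ put $D_{sg}(B)=D_{fd}(B)/\per B$.

Put $Y^*=\RHom_B(Y,B)$. An object $Y\in D_{fd}(B)$ is {\it reflexive} if $Y^*$
has finite-dimensional total cohomology and $Y\to Y^{**}$ is invertible. For
proper $B$ these objects form a thick subcategory containing $\per B$, which is
invariant under derived Morita equivalence. Over an ordinary algebra $\A$, a high
syzygy of a reflexive complex is Gorenstein-projective. So the reflexive objects
give the subcategory $\underline{\GP(\A)}$ of $D_{sg}(\A)$. For $G\in\GP(\A)$ and
a module $N$, the spaces $\Hom_{D_{sg}(\A)}(G,N[j])$ are the cohomology groups of
$\Hom_\A(P^\bullet,N)$, where $P^\bullet$ is a complete resolution of $G$
([Buch]).

\subsection{Finite triangulated categories} A {\it finite triangulated category}
is an algebraic, $k$-linear, Hom-finite triangulated category $\T$ with split
idempotents and finitely many indecomposable objects $X_1,\dots,X_n$ up to
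isomorphism. It has Auslander--Reiten triangles ([XZ], [Am]). Its {\it Auslander
algebra} is $\Pi=\End_\T(\bigoplus X_i)^{op}$, so that
$e_i\Pi e_j=\Hom_\T(X_i,X_j)$. We call $\Pi$ {\it trace-free} if $\rad\Pi$ is
contained in the linear span $[\Pi,\Pi]$ of the commutators, and {\it positively
graded} if it has a grading $\bigoplus_{w\ge0}\Pi_w$ with $\Pi_0=\bigoplus ke_i$.

\subsection{Verdier quotients} We write $\Loc\mathcal S$ for the localizing
subcategory generated by $\mathcal S$.

\begin{lem}[{A. Neeman [N]}]\label{neeman}
Let $\mathcal S\subseteq\per B$. For $P\in\per B$ let $P\to\widehat P$ be the
morphism with cone in $\Loc\mathcal S$ and $\RHom_B(\mathcal S,\widehat P)=0$.
Then $P\mapsto\widehat P$ is a fully faithful triangle functor
$\per B/\thick\mathcal S\to D(B)$, and
$\Hom(\widehat{P_1},\widehat P)=\Hom(P_1,\widehat P)$.
\end{lem}

Suppose that $B$ is connective and $\mathcal S$ consists of simple
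$H^0B$-modules. If the cohomology of $Y$ is bounded below, and has finite length
in each degree with composition factors in $\mathcal S$, then
$Y\in\Loc\mathcal S$. Indeed, $Y$ is the homotopy colimit of its truncations.

\begin{lem}[{R. W. Thomason [T, 2.1]}]\label{thomason}
Let $\mathcal U$ be a strictly full triangulated subcategory of an essentially
small triangulated category, with thick closure $\overline{\mathcal U}$. An
object of $\overline{\mathcal U}$ lies in $\mathcal U$ if and only if its class
lies in the image of $K_0(\mathcal U)\to K_0(\overline{\mathcal U})$.
\end{lem}

Let $\mathcal V$ be thick in a triangulated category $\mathcal K$, and
$g=us^{-1}$ an isomorphism of $\mathcal K/\mathcal V$. The cones of $u$ and $s$
lie in $\mathcal V$. Put
$$\partial(g)=[\Cone u]-[\Cone s]\in K_0(\mathcal V).$$
By the octahedral axiom this does not depend on the fraction, and it is additive
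for composites and direct sums. Hence on automorphisms of an object $Y$ it
factors through $K_1(\End_{\mathcal K/\mathcal V}Y)$.

\begin{lem}\label{K1}
Let $\Pi$ be trace-free. Assume that ${\rm char}\,k=0$ or that $\Pi$ is
positively graded. Then for any $k$-algebra $L$, every element of
$1+\rad\Pi\otimes L$ is trivial in $K_1(\Pi\otimes L)$.
\end{lem}
\pf Put $\mathfrak r=\rad\Pi$ and $\mathfrak n=\mathfrak r\otimes L$. By
assumption
$\mathfrak r=[\mathfrak r,\mathfrak r]+\sum_{i\ne j}e_i\mathfrak re_j$. So
$\mathfrak n$ is spanned by the commutators $[a\otimes\lambda,b\otimes1]$ with
$a,b\in\mathfrak r$, and by the elements $y\in e_i\mathfrak re_j\otimes L$ with
$i\ne j$. For such a $y$ the element $1+y=\exp y$ is trivial in $K_1$, since
$[1+uv]=[1+vu]$.

In characteristic zero, the logarithm identifies the abelianization of
$1+\mathfrak n$ with $\mathfrak n/[\mathfrak n,\mathfrak n]$, and the assertion
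follows. In the graded case take $a,b$ homogeneous. The group commutator of
$1+a\otimes\lambda$ and $1+b\otimes1$ is $1+[a,b]\otimes\lambda$ modulo terms of
higher degree, and the assertion follows by descending induction on the degree.
\s

\section{\bf The main theorem and the algebra $\G$}

\begin{thm}\label{main}
Let $\T$ be a finite triangulated category with Auslander algebra $\Pi$. Assume
that ${\rm char}\,k=0$ or that $\Pi$ is positively graded. The following are
equivalent.

$(i)$ \ $\T$ is triangle-equivalent to $\underline{\GP(\A)}$ for a CM-finite
finite-dimensional $k$-algebra $\A$.

$(ii)$ \ $\Pi$ is trace-free.
\end{thm}

\subsection{Necessity} We use the following result of [ILP, \S1]. If $e$ is an
idempotent of a finite-dimensional algebra $C$, and the simple modules killed by
$e$ have finite projective dimension, then the radical of $C/CeC$ is spanned by
commutators. (The statement is given there for injective dimension; pass to
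$C^{op}$.)

Let $C={\bf Aus}(\A)$, and let $e$ correspond to the projective $\A$-modules, so
that $C/CeC=\Pi$. For an indecomposable non-projective $G\in\GP(\A)$, a right
almost split map $G_1\to G$ in $\GP(\A)$ is surjective, and its kernel lies in
$\GP(\A)$. So the simple $C$-module at $G$ has projective dimension at most $2$.
This proves $(i)\Rightarrow(ii)$. The converse occupies the rest of Sections
3--5.

\subsection{The algebra $\G$} Let $Q$ be the quiver of $\Pi$ and $H$ its
completed path algebra. Paths are composed from left to right, and an arrow $a$
goes from $s(a)$ to $t(a)$. Write $\Pi=H/I$ and $X_{i^+}=\tau^{-1}X_i$. There are
Auslander--Reiten triangles
$$X_i\xrightarrow{(a)}\bigoplus_{s(a)=i}X_{t(a)}\xrightarrow{(b_a)}X_{i^+}
\longrightarrow X_i[1],\eqno(3.1)$$
with $b_a$ represented by finite linear combinations of paths. Put
$m_i=\sum_{s(a)=i}ab_a$. Applying $\Hom_\T(-,X_j)$ to $(3.1)$ gives
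$$I=\sum_i m_iH+(\rad H)I.\eqno(3.2)$$
In particular $I$ is the closed ideal generated by the $m_i$.

Add a {\it frozen} vertex $i^\circ$ and arrows $\alpha_i:i\to i^\circ$,
$\beta_i:i^\circ\to i^+$ for each $i$. Let $\G$ be the completed path algebra of
the new quiver modulo the relations $\alpha_i\beta_i=m_i$. Let $e$ be the sum of
the frozen idempotents and $f=1-e$. Then
$$f\G f=H,\qquad f\G e=H\alpha,\qquad e\G f=\beta H,\qquad
e\G e=k^n\oplus\beta H\alpha,\eqno(3.3)$$
where $H\alpha=\bigoplus He_i\alpha_i$ and
$\beta H=\bigoplus\beta_ie_{i^+}H$. Put $J=\rad\G$. The ideal $J^v$ is the closed
span of the paths in $(3.3)$ of length at least $v$. The simple modules at the
vertices of $Q$ are called {\it inner}.

Modules and bimodules over $\G$ are pseudocompact, and $\boxtimes$ is the
completed tensor product over $k$. A {\it perfect complex} of bimodules is a
bounded complex of finite sums of bimodules $\G e_x\boxtimes e_y\G$. For a
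bimodule $M$, let $M_{\ge v}$ be the closure of $\sum_{p+q=v}J^pMJ^q$. Every
morphism respects this filtration.

Consider the standard complex
$$0\to\bigoplus_i\G e_i\boxtimes e_{i^+}\G\to
\bigoplus_a\G e_{s(a)}\boxtimes e_{t(a)}\G\to
\bigoplus_x\G e_x\boxtimes e_x\G\to\G\to0,\eqno(3.4)$$
where $a$ and $x$ run over all arrows and vertices. Give the generators of its
three projective terms the orders $2,1,0$. The associated graded complex is the
standard complex of the algebra defined by the quadratic parts of the relations.
It is exact, since the words $\alpha_i\beta_i$ do not overlap ([An]). So $(3.4)$
is exact. It yields finite projective resolutions of the simple modules and
bimodules, and these too have exact associated graded complexes.

The right inner simple module at $i$ has the resolution
$$0\to e_{i^+}\G\xrightarrow{(b_a,\,-\beta_i)}
\bigoplus_{a\in Q_1,\ s(a)=i}e_{t(a)}\G\ \oplus\ e_{i^\circ}\G
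\xrightarrow{(a,\,\alpha_i)}e_i\G.\eqno(3.5)$$
Modulo $J^2$, the $b_a$ form a basis of the span of the arrows of $Q$ ending at
$i^+$. Hence the dual of $(3.5)$ is isomorphic to the resolution of the left
simple module at $i^+$. Thus, on either side,
$$\RHom_\G(S,\G)\ \mbox{is a shifted inner simple module if $S$ is an inner
simple module.}\eqno(3.6)$$

\subsection{Two lemmas on filtrations} A complex $N$ of bimodules is {\it left
frozen} if $S\Lt_\G N=0$ for all right inner simple modules $S$. {\it Right
frozen} is defined symmetrically. A minimal perfect complex is left frozen if and
only if its terms are sums of $\G e_x\boxtimes e_y\G$ with $x$ frozen. A
one-sided projective module is {\it frozen} if its top is supported on frozen
vertices.

\begin{lem}\label{window}
Let $N$ be a left frozen minimal perfect complex. There is $c_1$ such that for
every $v$ there is a left frozen subcomplex $N'$ with
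$N_{\ge v+c_1}\subseteq N'\subseteq N_{\ge v}$. If $N$ is also right frozen, then
$N'$ can be chosen right frozen as well.
\end{lem}
\pf Step 1. We find a frozen projective submodule $P'_j$ of finite codimension in
$\G e_j$, for each vertex $j$ of $Q$. The $H$-module $Ie_j$ is finitely generated
and projective. By $(3.2)$ it has a minimal generating set, hence a basis, of the
form $\{m_{i_\nu}q_\nu\}$. For fixed $i$, the $q_\nu$ with $i_\nu=i$ are linearly
independent modulo $I$, because $m_iI\subseteq(\rad H)I$. By $(3.3)$, right
multiplication by the elements $\beta_{i_\nu}q_\nu$ is therefore an injective map
$\bigoplus_\nu\G e_{i_\nu^\circ}\to\G e_j$. Its image $P_j'$ contains
$Ie_j\oplus\beta Ie_j$.

Step 2. Choose $c\geq 3$ with $J^{c-2}e_j\subseteq P'_j$ for all $j$. For
$P=\G e_{i^\circ}$ put $P^0=P$, and for $r\ge1$ put
$P^r=\bigoplus_pP'_{s(p)}\,p\,\alpha_i$, where $p$ runs over the paths in $Q$ of
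length $rc$ ending at $i$. These are frozen projective modules with
$J^{(r+1)c}P\subseteq P^r\subseteq J^{rc}P$. By symmetry, after enlarging $c$,
each frozen right projective $R=e_y\G$ has a similar chain $R^r$. For $y$ not
frozen put $R^r=e_yJ^{rc}$. For $M=P\boxtimes R$ define
$$M^w=\sum_{r+r'=w}P^r\boxtimes R^{r'}.$$
Then $M_{\ge(w+3)c}\subseteq M^w\subseteq M_{\ge wc}$. Splitting the chain
$R^r$ as a chain of vector spaces shows that $M^w$ is a frozen projective left
module. Likewise it is a frozen projective right module if $y$ is frozen. Extend
the definition to finite direct sums.

Step 3. Let $N$ be concentrated in degrees $\le\ell$, and let $w$ be the least
non-negative integer with $wc\ge v$. In degree $j$ take $(N^j)^{w+3(\ell-j)}$.
The inclusions in Step 2 show that this is a subcomplex with the required
properties. \s

\begin{lem}\label{acyclic}
Let $X$ be a perfect complex, or the cone of a chain map from a perfect complex
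to $\G$. Suppose that $X$ has finite-dimensional cohomology. There is $c_2$ such
that for every large $v$ there is an acyclic subcomplex $X'$ with
$X_{\ge v+c_2}\subseteq X'\subseteq X_{\ge v}$.
\end{lem}
\pf Consider the following property of a bounded complex: there is $c$ such that,
for $v\ge c$, every cycle in $X_{\ge v}$ is the boundary of an element of
$X_{\ge v-c}$. It is preserved by shifts, cones and homotopy equivalences. By
completeness and the exactness of the associated graded complexes, it holds for
$(3.4)$ and for the resolutions of the simple bimodules. Hence it holds for $X$.

Let $X$ be concentrated in degrees $\ge\ell$. Put $v_j=v+(j-\ell)c$, and
$X'^j=X^j_{\ge v_j}+d(X^{j-1}_{\ge v_{j-1}})$. This subcomplex is acyclic. \s

\section{\bf A finite-dimensional dg model}

Throughout this section $\Pi$ satisfies the assumptions of Lemma \ref{K1}.

\begin{prop}\label{model}
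There is a finite-dimensional dg algebra $\bG$ concentrated in degrees $\le0$,
and a homomorphism $\G\to\bG$ which is surjective in degree $0$, whose cone is
left and right frozen.
\end{prop}

\subsection{} Let $\mathcal K$ be the category of perfect objects in the derived
category of $\G$-bimodules. It contains $\G$ by $(3.4)$. Let $\mathcal F$ consist
of the objects with finite-dimensional cohomology, and $\mathcal P$ of the left
frozen objects of $\mathcal K$. Let $\mathcal U$ be the strictly full
triangulated subcategory generated by $\mathcal F$ and $\mathcal P$. The next
lemma is the only place in the construction where the trace condition is used.

\begin{lem}\label{key} $\G\in\mathcal U$.
\end{lem}
\pf Right multiplication by $\alpha_i$ embeds $\G e_i$ in $\G e_{i^\circ}$, with
simple cokernel. Hence
$$\G e_i\boxtimes M\in\mathcal U\quad\mbox{for every finite-dimensional right
module $M$.}\eqno(4.1)$$
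By $(3.3)$, the ideal $\G f\G$ has finite codimension, and it is induced from the
$H$-bimodule $H$. So it has the resolution
$$\chi-\psi:\ \bigoplus_{a\in Q_1}\G e_{s(a)}\boxtimes e_{t(a)}\G\longrightarrow
\bigoplus_{i\in Q_0}\G e_i\boxtimes e_i\G,$$
where $\chi$ and $\psi$ send the generator indexed by $a$ to $a\otimes1$ and
$1\otimes a$, respectively. We must show that $\Cone(\chi-\psi)\in\mathcal U$.

We have $\psi=\bigoplus_i\G e_i\boxtimes\psi_i$, where
$\psi_i:\bigoplus_{s(a)=i}e_{t(a)}\G\to e_i\G$ is injective, with cokernel
spanned by $e_i$ and $\alpha_i$. By $(4.1)$, $\Cone\psi\in\mathcal U$.

Put $\mathcal Q=\mathcal K/\overline{\mathcal U}$. Let $\mathcal Q'$ be the
quotient of the category of perfect complexes of right $\G$-modules by those with
finite-dimensional cohomology, and put $L=\End_{\mathcal Q'}(f\G)$. By $(4.1)$,
$\G e_i\boxtimes-$ induces a functor $\mathcal Q'\to\mathcal Q$. By Step 1 in the
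proof of Lemma \ref{window}, right multiplication by an element of $I$ factors
through a frozen projective module, and so acts as zero in $\mathcal Q$. We
obtain a ring homomorphism
$$\Pi^{op}\otimes L\longrightarrow\End_{\mathcal Q}(\G f\boxtimes f\G).$$
Each $\psi_i$ is invertible in $\mathcal Q'$. Thus $x=\chi\psi^{-1}$, extended by
zero to $\G f\boxtimes f\G$, comes from $\rad\Pi^{op}\otimes L$. In particular
$x$ is nilpotent. So $\psi-\chi=(1-x)\psi$ is invertible in $\mathcal Q$, and its
cone lies in $\overline{\mathcal U}$. By Lemma \ref{K1}, $\partial(1-x)=0$.
Therefore $[\Cone(\psi-\chi)]=[\Cone\psi]$ in $K_0(\overline{\mathcal U})$, and
Lemma \ref{thomason} completes the proof. \s

\begin{lem}\label{twosided}
There is a morphism $N\to\G$ in $\mathcal K$ with cone in $\mathcal F$, such that
$N$ is left and right frozen and $H^{>0}N=0$.
\end{lem}
\pf Step 1. Every morphism from $N\in\mathcal P$ to $Z\in\mathcal F$ factors
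through an object of $\mathcal P\cap\mathcal F$. Indeed, take $N$ minimal. By
Lemma \ref{acyclic} we may replace $Z$ by a finite-dimensional complex. A chain
map $N\to Z$ then kills $N_{\ge v}$ for large $v$, so it factors through $N/N'$,
with $N'$ as in Lemma \ref{window}.

Step 2. Let $Z\to Y\to N\to Z[1]$ be a triangle with $Z\in\mathcal F$ and
$N\in\mathcal P$. Factor $N\to Z[1]$ through $W\in\mathcal P\cap\mathcal F$. The
fibre of $N\to W$ lies in $\mathcal P$, and it maps to $Y$ with cone in
$\mathcal F$. Thus $\mathcal F*\mathcal P\subseteq\mathcal P*\mathcal F$, whence
$\mathcal U=\mathcal P*\mathcal F$. By Lemma \ref{key} there is a triangle
$N\to\G\to Z\to N[1]$ with $N\in\mathcal P$ and $Z\in\mathcal F$.

Step 3. Take $N$ minimal, with top term $M$ in degree $m$, and suppose $m>0$. The
inclusion $M[-m]\to N$ lifts to $Z[-1]$. By the argument of Step 1, the lift
factors through $W[-m]$ for a left frozen finite-dimensional bimodule $W=M/M'$.
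The composite $W[-m]\to Z[-1]\to N$ is surjective on $H^m$. Its cone lies in
$\mathcal P$, has no cohomology in degrees $\ge m$, and maps to $\G$ with cone in
$\mathcal F$. Repeating this, we get a left frozen $N_l\to\G$ with
$H^{>0}N_l=0$ and cone $Z_l\in\mathcal F$.

Step 4. By symmetry there is a right frozen $N_r\to\G$ with $H^{>0}N_r=0$ and
cone $Z_r\in\mathcal F$. Let $N=N_l\Lt_\G N_r$, the tensor product being
completed. It is frozen on both sides, and $H^{>0}N=0$. The cone of $N\to\G$ is
built from $Z_l$, $Z_r$ and $Z_l\Lt_\G Z_r$. These lie in $\mathcal F$ by
$(3.4)$. Hence $N\in\mathcal K$. \s

\subsection{Proof of Proposition \ref{model}} Represent the morphism of Lemma
\ref{twosided} by a chain map $N\to\G$ with $N$ minimal. Then $N$ is concentrated
in degrees $\le0$. Let $X$ be the cone, so that $X^0=\G$.

Fix a large $v$ with $v\ge c_1+c_2$. Lemma \ref{window} gives a subcomplex $N'$
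which is frozen on both sides, with
$N_{\ge v+c_1}\subseteq N'\subseteq N_{\ge v}$. Lemma \ref{acyclic} gives an
acyclic subcomplex $X'$ with
$X_{\ge v+c_1+c_2}\subseteq X'\subseteq X_{\ge v+c_1}$. Then
$X'\subseteq\Cone(N'\to\G)$, and we put
$$\bG=\Cone(N'\to\G)/X'.$$
This is a finite-dimensional complex of bimodules. Its term of degree $0$ is the
algebra $\G/X'^0$. Its negative terms are killed on both sides by $J^{c_1+c_2}$,
hence by $J^v$. Both $X'^0$ and the image of $N'$ in $\G$ lie in $J^v$. So the
negative terms are $\bG^0$-bimodules on which $d(\bG^{-1})$ acts as zero. Declare
the product of two elements of negative degree to be zero. The Leibniz rule then
holds, and $\bG$ is a dg algebra. The cone of $\G\to\bG$ is quasi-isomorphic to
$N'[1]$. \s

\section{\bf Construction of the CM-finite algebra}

\subsection{} Let $\bG$ be as in Proposition \ref{model}, and put $B=e\bG e$.

\begin{lem}\label{embed}
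$\T$ is triangle-equivalent to a thick subcategory of $D_{sg}(B)$ whose objects
are represented by reflexive objects.
\end{lem}
\pf Let $\mathcal S$ be the set of left inner simple modules. By Proposition
\ref{model}, $\bG\Lt_\G S\cong S$ for $S\in\mathcal S$, and similarly on the
right. So the inner simple modules are perfect over $\bG$, and $(3.6)$ gives
$$\RHom_{\bG}(\mathcal S,\bG e)=0,\eqno(5.1)$$
together with its analogue on the right.

Step 1. Write $\T=\per E$ for a dg algebra $E$ with orthogonal idempotents $e_i$,
so that $X_i=Ee_i$ and $H^0E=\Pi$. Put $D=\tau_{\le0}E$; this is the dg Auslander
algebra of [KY]. Lift the arrows of $Q$ to cocycles in $D$. Since $(3.1)$ is a
triangle, there is $h_i\in D^{-1}$ with $dh_i=m_i$ such that the twisted complex
$$C_i=\Big(De_i\to\bigoplus_{s(a)=i}De_{t(a)}\to De_{i^+}\Big)$$
with homotopy $h_i$ satisfies $E\otimes_DC_i=0$. Then
$C_i\cong((E/D)\otimes_DC_i)[-1]$ has no cohomology in negative degrees. So
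$C_i\cong H^0C_i$ is the simple module at $i^+$. In the same way $C_i^*[2]$ is
the right simple module at $i$.

For $P\in\per D$, the cone of $P\to E\Lt_DP$ is bounded below, with cohomology of
finite length in each degree. Also $\RHom_D(\mathcal S,E\Lt_DP)=0$, since
$E\Lt_D\mathcal S=0$. By Lemma \ref{neeman},
$$\per D/\thick\mathcal S\simeq\T.\eqno(5.2)$$

Step 2. Let $\tG$ be the uncompleted dg path algebra on the quiver of $\G$ with
additional arrows $t_i$ of degree $-1$, where $dt_i=m_i-\alpha_i\beta_i$. It maps
to $\G$ by $t_i\mapsto0$, hence to $\bG$. It maps to $D$ by $t_i\mapsto h_i$ and
$e\mapsto0$. The standard resolutions of the inner simple modules over $\tG$
become their resolutions over $\G$, and the right ones become the $C_i^*[2]$ over
$D$. Thus
$$\bG\Lt_{\tG}S\cong S,\qquad S'\Lt_{\tG}D\cong S'\eqno(5.3)$$
for left inner simple modules $S$ and right inner simple modules $S'$.

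Put $U=\bG\Lt_{\tG}D$. The $\tG$-module $D$ is bounded above, and its cohomology
has finite length in each degree, with inner composition factors. So the first
formula in $(5.3)$ shows that $D\to U$ is a quasi-isomorphism. In particular
$eU=0$.

We claim that the cone $Y$ of $\bG\to U$ lies in $\Loc(\bG e)$. Its localization
$Y_0=\Cone(\bG e\Lt_BeY\to Y)$ is bounded above and killed by $e$. By the second
formula in $(5.3)$, $S'\Lt_{\bG}Y_0=0$ for all right inner simple modules $S'$.
The top cohomology of $Y_0$ is therefore equal to its radical. Hence $Y_0=0$, as
claimed.

By Lemma \ref{neeman}, $\per\bG/\thick(\bG e)$ is equivalent to the triangulated
subcategory of $D(\bG)$ generated by the $Ue_i$. Since
$\REnd_{\bG}(U)\cong\RHom_{\bG}(\bG,U)\cong D$, the functor $U\Lt_D-$ identifies
this subcategory with $\per D$. It preserves the inner simple modules by $(5.3)$.
Together with $(5.2)$ this gives
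$$\per\bG/\thick(\mathcal S,\bG e)\simeq\T.\eqno(5.4)$$

Step 3. For $P\in\per\bG$ put $\widehat P=\RHom_B(e\bG,eP)$. Then
$\RHom_{\bG}(\mathcal S,\widehat P)=0$. The cone of $P\to\widehat P$ is bounded
below, is killed by $e$, and has finite-dimensional cohomology in each degree. By
Lemma \ref{neeman}, the functor $P\mapsto eP$ embeds
$\per\bG/\thick\mathcal S$ fully faithfully in $D_{fd}(B)$. It sends
$\thick(\bG e)$ onto $\per B$. So $(5.4)$ embeds $\T$ in $D_{sg}(B)$. The image
is thick, because idempotents split in $\T$.

Finally, $(5.1)$ says that $\bG e\cong\widehat{\bG e}=\RHom_B(e\bG,B)$. By
symmetry $e\bG\cong\RHom_{B^{op}}(\bG e,B)$. Hence $e\bG$ is reflexive. \s

\subsection{} Next we pass from dg algebras to ordinary algebras. Gluing on
exceptional objects is a familiar device; compare D. Orlov [O].

\begin{lem}\label{ordinary}
Let $B$ be a proper connective dg algebra. There is a finite-dimensional algebra
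$\A$ and a triangle-equivalence $D_{sg}(B)\to D_{sg}(\A)$ which takes reflexive
objects to reflexive objects.
\end{lem}
\pf Let $H^*B$ be concentrated in degrees $[-m,0]$. We use induction on $m$, the
case $m=0$ being clear.

Let $B^+$ be the triangular dg algebra with two projective modules $P$ and $P_0$
such that $\REnd(P)^{op}=B$, $\REnd(P_0)=k$, $\RHom(P,P_0)=0$, and
$\RHom(P_0,P)$ is free of rank one over $B$. The functor $\RHom(P,-)$ identifies
$D_{fd}(B^+)/\thick(P_0)$ with $D_{fd}(B)$, so it identifies the singularity
categories. Its inverse is given by induction from $B$ to $B^+$. The row and the
column of $B^+$ belonging to $P$ are free of finite rank over $B$. Hence
induction preserves finite total dimension and commutes with $(-)^*$, on both
sides. So it preserves reflexive objects.

Now let $m\ge1$. Put $V=H^0B$, choose a map of complexes $V\to B$ inducing the
identity on $H^0$, and let $P'=\Cone(P_0\otimes V\to P)$. Then $P'\oplus P_0[1]$
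generates $\per B^+$, and
$$\RHom(P_0[1],P')=(\tau_{<0}B)[-1],\qquad\RHom(P',P_0[1])=\Hom_k(V,k).$$
Moreover $\REnd(P')$ is the fibre of a map $B\to\Hom_k(V,\tau_{<0}B)$, which on
negative cohomology is given by multiplication. This map is injective on
$H^{-m}$, as $1\in V$. So $\REnd(P'\oplus P_0[1])$ has cohomology in degrees
$[-m+1,0]$, and the induction hypothesis applies. \s

\subsection{} It remains to remove the Gorenstein-projective modules which do not
belong to $\T$.

\begin{lem}\label{carve}
Let $\T$ be a thick subcategory of $\underline{\GP(\A)}$ with finitely many
indecomposable objects. Then $\T\simeq\underline{\GP(\A')}$ for a one-point
extension $\A'$ of $\A$.
\end{lem}
\pf For $Y\in D_{sg}(\A)$ and $X\in\T$, the space $\Hom(X,Y)$ is
finite-dimensional. So $Y$ has a minimal right $\T$-approximation
$Y_\T\to Y$. By Wakamatsu's lemma its cone $Y^\perp$ satisfies
$\Hom(\T,Y^\perp)=0$. Thus $Y\mapsto Y^\perp$ is a triangle functor. Choose a
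module $N$ isomorphic in $D_{sg}(\A)$ to a shift of $(\A/\rad\A)^\perp$. Then
every $Y^\perp$ lies in $\thick(N)$. If $\Hom(G,N[j])=0$ for all $j$, then
$G\to G^\perp$ is zero, and $G$ is a summand of $G_\T$. Therefore
$$\T=\{G\in\underline{\GP(\A)}\mid\Hom(G,N[j])=0\ \mbox{for all}\ j\}.
\eqno(5.5)$$

Let $\A'=\left(\begin{smallmatrix}\A&N\\0&k\end{smallmatrix}\right)$, and let
$P'$ be the new indecomposable projective module. It has no non-zero maps to
$\A$-modules, and $\End(P')=k$. So $P'$ does not occur in a minimal acyclic
complex of projective $\A'$-modules. Also $\Hom_{\A'}(P,P')=\Hom_\A(P,N)$ for a
$\A$-module $P$. Hence the minimal complete resolutions over $\A'$ are exactly
those over $\A$ which remain exact under $\Hom_\A(-,N)$. By $(5.5)$,
$\underline{\GP(\A')}\simeq\T$. \s

\subsection{Proof of Theorem \ref{main}} Let $\Pi$ be trace-free. By Proposition
\ref{model} and Lemmas \ref{embed} and \ref{ordinary}, $\T$ is a thick
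subcategory of $\underline{\GP(\A)}$ for some finite-dimensional algebra $\A$.
Lemma \ref{carve} gives $\A'$ with $\underline{\GP(\A')}\simeq\T$, and then
$\A'$ is CM-finite. \s

\section{\bf Orbit categories of Dynkin type}

\subsection{} Let $\Delta$ be a simply laced Dynkin diagram with Coxeter number
$h$. The indecomposable objects of $D^b(k\Delta)$ form the mesh category of
$\mathbb Z\Delta$. Draw $\mathbb Z\Delta$ in columns, so that each arrow advances
one column. An automorphism $F$ of $\mathbb Z\Delta$ advances by some number $2r$
of columns and induces an automorphism $\varphi$ of $\Delta$. We write
$F=(r,\varphi)$. The number $r$ is an integer unless $\Delta=A_{2n}$ and
$\varphi\ne1$. We have $\tau^{-1}=(1,1)$ and $[1]=(h/2,\varphi_0)$, where
$\varphi_0\ne1$ exactly for $A_n$ $(n\ge2)$, $D_{2n+1}$ and $E_6$.

For $r>0$ the orbit category $D^b(k\Delta)/F$ is a finite triangulated category
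([Ke]). Every connected standard finite triangulated category is of this form
([Am]).

\begin{thm}\label{list}
Let ${\rm char}\,k=0$ and $F=(r,\varphi)$ with $r>0$. Then $D^b(k\Delta)/F$ is
the stable category of a CM-finite algebra, except precisely in the following
cases.
$$\begin{array}{c|c|l}
\Delta&\mbox{order of }\varphi&r\\ \hline
A_n&2&r<(n+1)/2\\
D_n&1&r\mbox{ even},\ r<n-1\\
D_n&2&r\mbox{ odd},\ r<n-1\\
D_4&3&1\\
E_6&1&2,3\\
E_6&2&1,2,5\\
E_7&1&2,3,4,8\\
E_8&1&2,3,4,5,8,9,14
\end{array}$$
These are the cases in which $r<h/2$ and $F$ has positive trace on $K_0(k\Delta)$.
\end{thm}

\subsection{} For $G=(r,\varphi)$ with $r>0$, let $V(G)$ be the space spanned by
the two-sided infinite $G$-invariant paths in $\mathbb Z\Delta$, modulo the mesh
relations. A relation is applied within one period and repeated periodically.
Cycles in $\mathbb Z\Delta/F$, up to rotation, are periodic paths up to the
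action of $F$. So the Auslander algebra $\Pi$ of $D^b(k\Delta)/F$ satisfies
$$\rad\Pi/[\Pi,\Pi]=\bigoplus_{m\ge1}V(F^m)_F,\eqno(6.1)$$
where the subscript denotes coinvariants. Paths of length greater than $h-2$
vanish in the mesh category, so $V(G)=0$ for $r\ge h/2$. Write $\tr G$ for the
trace on $K_0(k\Delta)$.

\begin{lem}\label{dimension}
If ${\rm char}\,k=0$ and $0<r<h/2$, then $\dim V(G)=\max(\tr G,0)$.
\end{lem}
\pf Step 1. Let $A=k\Delta$ be given by the slice in columns $0$ and $1$, with
projective modules $P_x$. The $A$-modules occupy the columns $0,\dots,h-1$. So
each $GP_x$ is a module. Regard $G$ as an invertible bimodule complex. Its
Hochschild homology $HH_*(A,G)$ is computed by
$$\bigoplus_{P_x\to P_y}\Hom(P_y,GP_x)\longrightarrow\bigoplus_x\Hom(P_x,GP_x),$$
where the first sum is over the arrows of the slice. The Euler characteristic is
$\tr G$. The cokernel is $V(G)$: every periodic path crosses the slice, and every
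mesh relation fits into a period starting in column $0$ or $1$.

Since $A$ is smooth and proper, $HH_j(A,G)$ is dual to $HH_{-j}(A,G^{-1})$. So
the kernel is dual to $V(G')$, where $G'=G^{-1}[1]$. Thus
$$\dim V(G)-\dim V(G')=\tr G=-\tr G'.$$
It therefore suffices to prove $\dim V(G)\le\max(\tr G,0)$ for one member of each
pair $\{G,G'\}$. The traces below are read off from the eigenvalues of the
Coxeter transformation.

Step 2. In type $A$ we may assume $\varphi=1$. The mesh relations push any
periodic path to the end of the diagram, where it becomes zero. So $V(G)=0$,
while $\tr G=-1$.

In the other types $\Delta$ is a star with arms of lengths $p_j-1$, $j=1,2,3$.
Let $x_j$ be the path of length $2$ which leaves the centre along the $j$-th arm
and returns. Then $x_1+x_2+x_3=0$ and $x_j^{p_j}=0$. As in type $A$, a periodic
path vanishes if it stays inside one arm together with the centre. So $V(G)$ is
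spanned by words $(z_l)_{l\in\mathbb Z}$ in the $x_j$ with
$z_{l+r}=\varphi(z_l)$, and constant words vanish. If $\varphi$ fixes the third
arm, we eliminate $x_3$ and use words in $x=x_1$, $y=x_2$. The sum of all such
words is zero, being the constant word in $x_3$ up to sign.

Step 3. Let $\Delta=D_n$ and $\varphi^2=1$. Then $x^2=y^2=0$, so only the two
alternating words survive. They are $G$-invariant exactly when $r$ is even and
$\varphi=1$, or $r$ is odd and $\varphi\ne1$. In these cases $\dim V(G)\le1$ and
$\tr G=1$. In the others $V(G)=0$ and $\tr G=-1$.

For $D_4$ with $\varphi$ of order $3$ we may assume $r=1$. There are three words,
with sum zero, and $\tr G=2$.

Step 4. In type $E$ we may assume $\varphi=1$, and also $r\le4$ for $E_7$ and
$r\le7$ for $E_8$. The traces are
$$\begin{array}{c|rrrrrrr}
r&1&2&3&4&5&6&7\\ \hline
E_6&-1&1&2&-3&-1\\
E_7&-1&1&2&1\\
E_8&-1&1&2&1&4&-2&-1
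\end{array}$$
We have $x^2=y^3=(x+y)^p=0$, with $p=3,4,5$ respectively. So the surviving words
are built from the blocks $xy$ and $xyy$. For $r=1,\dots,5$ there are
$0,2,3,2,5$ of them, with sum zero. This gives the upper bounds $0,1,2,1,4$.

For $E_6$ the relations $(x+y)^3x=0$ (for $r=4$) and $(x+y)^3yy=0$ (for $r=5$)
each involve a single surviving word, in any prescribed position. So $V(G)=0$.
The relation $(x+y)^5yy=0$ does the same for $E_8$ and $r=7$.

For $E_8$ and $r=6$, let $u_l$ and $w_l$ be the words with periods $xy$ and $xyy$
which have an $x$ in position $l$. They depend on $l$ modulo $2$ and modulo $3$,
respectively. The relation $(x+y)^5x=0$ gives $u_l+w_l=0$ for all $l$. Hence
$u_l=u$ and $w_l=-u$ are independent of $l$. The relation $(x+y)^5y=0$ gives
$u-2u=0$. So $V(G)=0$. \s

\subsection{Proof of Theorem \ref{list}} The traces found above, together with
$\tr G'=-\tr G$, show that the table lists exactly the $F$ with $r<h/2$ and
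$\tr F>0$. For these $V(F)\ne0$. Since $F$ acts trivially on $V(F)$, the algebra
$\Pi$ is not trace-free, by $(6.1)$.

Suppose that $F$ is not in the table. By Theorem \ref{main} and $(6.1)$ we need
$V(F^m)_F=0$ whenever $F^m$ is in the table. This occurs in three cases.

$(a)$ \ $\Delta=D_n$, and either $r$ is odd and $\varphi=1$, or $r$ is even and
$\varphi$ has order $2$. Then $F$ interchanges the two alternating words, so it
acts on $V(F^m)$ by $-1$.

$(b)$ \ $\Delta$ is of type $E$ and $F=\tau^{-1}$. Then $\Pi$ is the
preprojective algebra. In characteristic zero, preprojective algebras of Dynkin
type are trace-free, by A. Malkin, V. Ostrik and M. Vybornov [MOV].

$(c)$ \ $\Delta=E_8$, $r=7$ and $m=2$. The space $V(\tau^{-14})$ is
one-dimensional and defined over $\mathbb Q$, and $\tau$ acts on it with finite
order. By $(b)$ the action is not trivial. So $\tau$, and hence $F=\tau^{-7}$,
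acts by $-1$. \s

\section{\bf Final Remarks}

\subsection{} In this subsection ${\rm char}\,k=0$.

\begin{cor}\label{simple}
Let $R$ be a complete simple hypersurface singularity over $k$. The stable
category of maximal Cohen--Macaulay $R$-modules is the stable category of a
CM-finite finite-dimensional algebra if and only if $\dim R$ is even or $R$ is of
type $A_1$.
\end{cor}
\pf We use the description of these categories in [Y]. If $\dim R$ is even, then
$\Pi$ is the preprojective algebra of the corresponding diagram, which is
trace-free by [MOV]. If $\dim R$ is odd, then the Serre functor $[\dim R-1]$ is
isomorphic to the identity, so $\Pi$ is symmetric. A symmetrizing form vanishes
on $[\Pi,\Pi]$ but on no non-zero ideal. Thus $\Pi$ is trace-free if and only if
it is semisimple, which happens exactly in type $A_1$. \s

By [Ha] and [Mu], the Auslander algebras of finite triangulated categories are
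exactly the basic self-injective algebras $\Pi$ for which $\Omega^3_{\Pi^e}\Pi$
is stably isomorphic to an invertible bimodule. So Theorem \ref{main} has a
ring-theoretic form.

\begin{cor}
A basic algebra $\Pi$ is the stable Auslander algebra of a CM-finite algebra if
and only if $\Pi$ is self-injective, $\Omega^3_{\Pi^e}\Pi$ is stably isomorphic
to an invertible bimodule, and $\rad\Pi\subseteq[\Pi,\Pi]$.
\end{cor}

\subsection{} For all but finitely many $F$ the algebra can be chosen Gorenstein,
in any characteristic.

\begin{prop}
If $F=(r,\varphi)$ with $r\ge h/2$, then $D^b(k\Delta)/F$ is the stable category
of a CM-finite Gorenstein algebra.
\end{prop}
\pf Take $A$ as in Lemma \ref{dimension}, and let $W$ be the bimodule complex
representing $F[-1]$. Since $r\ge h/2$, the trivial extension $B=A\ltimes W$ is
connective. By [Ke, Theorem 2], $D_{sg}(B)\simeq D^b(k\Delta)/F$. As $W$ is
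invertible, $\RHom_B(-,B)\cong\RHom_A(-,W)$, so every object of $D_{fd}(B)$ is
reflexive. Lemma \ref{ordinary} gives an algebra $\A$ with
$\underline{\GP(\A)}=D_{sg}(\A)\simeq D^b(k\Delta)/F$. Every $\A$-module has
finite Gorenstein-projective dimension, so $\A$ is Gorenstein ([Hos]). \s

\subsection{} Two questions are not settled here. The algebra constructed for
Theorem \ref{main} need not be Gorenstein, and we do not know whether a
Gorenstein one always exists, for instance for the Kleinian singularities of
types $D$ and $E$. Also, in positive characteristic we have proved the
sufficiency of the trace condition only for positively graded $\Pi$. That
assumption enters only through Lemma \ref{K1}.

\end{document}
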